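\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\injnorm}[1]{\lVert #1 \rVert_{\mathrm{inj}}}
\newcommand{\hs}[1]{\lVert #1 \rVert_{\mathrm{HS}}}
\newcommand{\gibbs}[1]{\langle #1 \rangle}
\newcommand{\state}{\lvert\psi\rangle}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\oo}{o}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
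\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Injective norm of random tensors by interpolation]{Injective norm of real and complex random tensors:\\ a proof without random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dartois and McKenna bounded the injective norm of real and complex Gaussian tensors, and hence the geometric entanglement of random quantum states, by counting critical points. We give a short, self-contained proof of their theorem, for both fields and both scaling limits, which uses neither the Kac--Rice formula nor random matrix theory. The main difficulty is the complex case in large dimension, where the Slepian-type comparison available for real tensors is obstructed by the imaginary parts of the overlaps. We show, by two Gaussian integrations by parts, that these imaginary parts cost only a factor independent of the dimension.
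\end{abstract}

\maketitle

\vspace*{0.05in}

\noindent \hangindent=0.2in \emph{Keywords and phrases:} Random tensors, Injective norm, Geometric entanglement, Spin glasses, Gaussian interpolation, Comparison inequalities

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Set-up and main results}
This paper is about the largest overlap between a Gaussian tensor and a product of unit vectors. The same number measures the entanglement of a random multipartite quantum state and gives the ground-state energy of a multispecies spherical spin glass. Dartois and McKenna \cite{DM24} bounded it from above, with explicit constants, as either the dimension or the order of the tensor grows. Our purpose is to prove their theorem by elementary means.

Let $K$ be $\R$ or $\C$, let $\kappa\defeq\dim_\R K\in\{1,2\}$, and let $\Sph_K^{d-1}$ be the unit sphere of $K^d$. Throughout, $p,d\ge2$, and $T\in(K^d)^{\otimes p}$ has independent $\mathcal N_K(0,1)$ entries; that is, the $\kappa$ real coordinates of each entry are independent $\mathcal N(0,1/\kappa)$ variables. For $x=(x^{(1)},\ldots,x^{(p)})\in(\Sph_K^{d-1})^p$, put
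\[
 T(x)\defeq\sum_{i_1,\ldots,i_p=1}^d T_{i_1,\ldots,i_p}x^{(1)}_{i_1}\cdots x^{(p)}_{i_p}.
\]
The \textbf{injective norm} of $T$ is $\injnorm{T}\defeq\max_x\lvert T(x)\rvert=\max_x\Re T(x)$. Dividing $T$ by the Euclidean norm of its array of entries gives the uniformly distributed state $\state\defeq T/\hs{T}$.

The following is the main theorem of \cite{DM24}. The constants $E_0(p)$, $\beta_K(d)$ and $\gamma_d^K(p)$ are recalled in Definition \ref{def:constants}; see Remark \ref{rem:misprint} for a misprint in \cite{DM24} concerning $\beta_\C(d)$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $K\in\{\R,\C\}$ and $\epsilon>0$, and write $\alpha(p)=\sqrt p\,E_0(p)$.
\begin{itemize}
\item \textbf{$p$ fixed, $d\to\infty$:} For every $p\ge2$,
\begin{align}
 \limsup_{d\to\infty}\frac1{p(d-1)}\log\P\left(\frac{\injnorm{T}}{\sqrt d}>\alpha(p)+\epsilon\right)&<0,\label{eqn:main-d-tensor}\\
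 \limsup_{d\to\infty}\frac1{p(d-1)}\log\P\left(\injnorm{\state}>\frac{\alpha(p)+\epsilon}{d^{(p-1)/2}}\right)&<0.\label{eqn:main-d-state}
\end{align}
\item \textbf{$d$ fixed, $p\to\infty$:} For every $d\ge2$,
\begin{align}
 \limsup_{p\to\infty}\frac1p\log\P\left(\injnorm{T}>\sqrt{p(d-1)}\Bigl(\gamma_d^K(p)+\frac{\epsilon}{\sqrt{\log p}}\Bigr)\right)&<0,\label{eqn:main-p-tensor}\\
 \limsup_{p\to\infty}\frac1p\log\P\left(\injnorm{\state}>\sqrt{\frac{p(d-1)}{d^p}}\Bigl(\gamma_d^K(p)+\frac{\epsilon}{\sqrt{\log p}}\Bigr)\right)&<0.\label{eqn:main-p-state}
\end{align}
Moreover,
\begin{equation}\label{eqn:gamma-expansion}
 \gamma_d^K(p)=\sqrt{\log p}+\frac{\log\log p}{2\sqrt{\log p}}+\frac{\beta_K(d)}{\sqrt{\log p}}+\oo\Bigl(\frac1{\sqrt{\log p}}\Bigr).
\end{equation}
\end{itemize}
\end{theorem}

The second half only needs Markov's inequality for one high moment. We obtain the first half from the following comparison between the tensor and $p$ independent Gaussian vectors, whose complex case is our main contribution.

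\begin{theorem}[Comparison inequality]\label{thm:comparison}
Let $g$ be a standard Gaussian vector in $\R^{\kappa d}$. For all $c>0$ and $t\in(0,1)$,
\begin{equation}\label{eqn:comparison}
 \E\exp\bigl(c\sqrt{\kappa t}\,\injnorm{T}\bigr)\le(1-t)^{-\binom p2}\,e^{-(p-1)tc^2/2}\,\bigl(\E e^{c\|g\|_2}\bigr)^p.
\end{equation}
\end{theorem}

Here is the idea. We interpolate between $\Re T(x)$ and a sum of linear fields, one for each factor $x^{(j)}$, and follow a fractional moment $\E Z^m$ of the partition function. Over $\R$, this moment is monotone along the interpolation. Over $\C$, its derivative contains an error term, quadratic in the imaginary parts of the overlaps between two samples from the Gibbs measure. But the imaginary part of an overlap is \emph{antisymmetric} in the two samples. Together with integration by parts in the linear field, this forces the error term to be bounded, uniformly in the dimension and the temperature (Lemma \ref{lem:imaginary}). The price is the factor $(1-t)^{-\binom p2}$, which disappears on the exponential scale.

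\subsection{Motivations and earlier work}
Three methods bear directly on Theorem \ref{thm:main}. We describe what each provides and what we take from it.

\medskip
\noindent{\bf Landscape complexity:} The proof in \cite{DM24} starts from a Kac--Rice inequality for a degenerate process, after fixing phases in the complex case. It then requires the expected absolute determinant of a Hessian with zero blocks and, over $\C$, correlated entries. This is estimated using the determinant asymptotics of \cite{BBM22}, the local law of \cite{AEKN19} and the norm bounds of \cite{BBvH23}. None of these steps is needed here.

\medskip
\noindent{\bf Gaussian comparison:} Comparing a Gaussian bilinear form with linear fields goes back to Chevet \cite{Che78} and Gordon \cite{Gor85}. The work closest to ours is that of Stojnic \cite{Sto25}. For $K=\R$, he proves \eqref{eqn:comparison} with $t=1$ and without the first factor, and he recovers the constant $\alpha(p)$ by a Chernoff bound. Our comparison processes and our Chernoff bound are his. His argument rests on a pointwise inequality between covariances which is false over $\C$ (Remark \ref{rem:slepian-fails}). Fractional moments of the partition function are familiar from Guerra's replica-symmetry-breaking bounds \cite{Gue03}. For real tensors, $\alpha(p)$ is optimal by a lower bound of Bates and Sohn \cite{BS25}.

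\medskip
\noindent{\bf Moment method:} In a second paper \cite{DM26}, Dartois and McKenna bound the injective norm by moments of $T(x)$ at a uniformly random $x$. Our treatment of $p\to\infty$ is their method, with the constants followed far enough to give \eqref{eqn:main-p-tensor}, and we claim no new idea for that part. For fixed $p$ the moment bound falls short of $\alpha(p)$: when $p=2$, it gives about $2.22$ in place of $\alpha(2)=2$.

\medskip
Thus the complex case with $d\to\infty$, which describes quantum states of large local dimension, is the part of Theorem \ref{thm:main} for which we know of no earlier elementary proof.

\subsection{Organization of the paper}
Section \ref{sec:tools} recalls the constants and reduces states to tensors. Section \ref{sec:d-large} proves Theorem \ref{thm:comparison} and the first half of Theorem \ref{thm:main}. Section \ref{sec:p-large} proves the second half. The only outside inputs are textbook facts, such as Gaussian integration by parts, Stirling's formula and the central limit theorem.

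%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constants and common tools}\label{sec:tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The constants of \cite{DM24} are written in terms of the log-potential $\Omega$ of the semicircle law. For us, this is just the even function given by
\begin{equation}\label{eqn:omega}
 \Omega(v)=\frac{v^2}4-\frac12\quad(0\le v\le2),\qquad
 \Omega\Bigl(\sqrt w+\frac1{\sqrt w}\Bigr)=\frac{\log w}2+\frac1{2w}\quad(w\ge1).
\end{equation}
Differentiating gives $\Omega'(\sqrt w+1/\sqrt w)=1/\sqrt w$. Hence $\Omega'(v)\le v/2$ for $v\ge0$, with strict inequality for $v>2$. Also, $\Omega(v)=\log v+\oo(1)$ as $v\to\infty$.

\begin{definition}\label{def:constants}
Let $E_0(p)$ be the largest zero of
\[
 \Sigma_p(u)\defeq\frac{1+\log(p-1)}2+\Omega\Bigl(u\sqrt{\frac p{p-1}}\Bigr)-\frac{u^2}2.
\]
(It is the only positive zero when $p\ge3$, and $E_0(2)=\sqrt2$.) With $a\defeq\kappa(d-1)/2$, let
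\begin{equation}\label{eqn:beta}
 \beta_K(d)\defeq\frac{\log a}2+\frac1{2a}\log\frac{2\sqrt\pi}{\Gamma(a+\frac12)},
\end{equation}
and let $\gamma_d^K(p)$ be the positive solution $\gamma$ of
\begin{equation}\label{eqn:gamma}
 \frac{\log p}2+\beta_K(d)+\Omega(\gamma)-\frac{\gamma^2}2=0.
\end{equation}
\end{definition}

\begin{remark}\label{rem:misprint}
For $K=\R$, \eqref{eqn:beta} is a rearrangement of the formula in \cite{DM24}. For $K=\C$, that paper defines $\beta_\C(d)$ as the limit of $\frac1{2p(d-1)}\log L(p,d)-\frac{\log p}2$ as $p\to\infty$, where
\[
 L(p,d)=\Bigl(\frac{p(d-1)}\pi\Bigr)^{p(d-1)}\frac{2^p\pi^{dp+(1-p)/2}}{\Gamma(d)\Gamma(d-\frac12)^{p-1}}.
\]
This limit equals \eqref{eqn:beta}. The closed form printed beside it in the April 2024 version has a square on the Gamma factor. That is a misprint: it disagrees with the defining limit, and with the statement, made there immediately afterwards, that $\beta_\C(d)\to\frac12$ as $d\to\infty$.
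\end{remark}

\begin{lemma}\label{lem:constants}
Put $u_p\defeq2\sqrt{(p-1)/p}$. Then $E_0(p)\ge u_p$, and $\Sigma_p(u)<0$ for $u>E_0(p)$. Furthermore, \eqref{eqn:gamma-expansion} holds.
\end{lemma}

\begin{proof}
On $[u_p,\infty)$, the function $\Sigma_p$ decreases strictly to $-\infty$, because $\Omega'(v)<v/2$ for $v>2$ and $\Omega$ grows logarithmically. Also $\Sigma_p(u_p)=\frac12\log(p-1)-\frac{p-2}p\ge0$, since $\log z\ge2\frac{z-1}{z+1}$ for $z\ge1$. This proves the first two claims.

The function $v^2/2-\Omega(v)$ increases strictly to infinity on $[0,\infty)$. So \eqref{eqn:gamma} has exactly one positive solution $\gamma$ for large $p$, and $\gamma\to\infty$. The equation then reads $\gamma^2=\log p+\log\gamma^2+2\beta_K(d)+\oo(1)$. This gives first $\gamma^2\sim\log p$, and then $\gamma^2=\log p+\log\log p+2\beta_K(d)+\oo(1)$. Taking square roots yields \eqref{eqn:gamma-expansion}.
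\end{proof}

The next lemma shows that \eqref{eqn:main-d-tensor} implies \eqref{eqn:main-d-state}, and that \eqref{eqn:main-p-tensor} implies \eqref{eqn:main-p-state}.

\begin{lemma}\label{lem:normalization}
If $d^p$ is large enough, then $\P(\injnorm{\state}>\tau d^{-p/2})\le3\,\P(\injnorm{T}>\tau)$ for all $\tau>0$.
\end{lemma}

\begin{proof}
By rotation invariance, $\state$ is independent of $\hs{T}$. Therefore
\[
 \P(\injnorm{\state}>\tau d^{-p/2})\,\P(\hs{T}^2\ge d^p)\le\P(\injnorm{T}>\tau),
\]
and $\P(\hs{T}^2\ge d^p)\to\frac12$ as $d^p\to\infty$ by the central limit theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real and complex cases: \texorpdfstring{$p$}{p} fixed, \texorpdfstring{$d\to\infty$}{d to infinity}}\label{sec:d-large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this regime we prove the following bound, whose exponent is the one that \cite{DM24} obtains from the Kac--Rice formula.

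\begin{theorem}\label{thm:d-large}\textbf{(Real or complex, $p$ fixed, $d\to\infty$.)}
For every $p\ge2$ and $u>u_p$,
\[
 \limsup_{d\to\infty}\frac1{\kappa pd}\log\P\bigl(\injnorm{T}>u\sqrt{pd}\bigr)\le\Sigma_p(u).
\]
\end{theorem}

By Lemma \ref{lem:constants}, the choice $u=E_0(p)+\epsilon/\sqrt p$ is allowed and makes the right-hand side negative. This gives \eqref{eqn:main-d-tensor}, and hence \eqref{eqn:main-d-state}. We first deduce Theorem \ref{thm:d-large} from Theorem \ref{thm:comparison}, and spend the rest of the section proving the latter.

\begin{proof}[Proof of Theorem \ref{thm:d-large}]
For $r\in(0,1)$ we have $c\|g\|_2\le\frac{c^2}{2r}+\frac r2\|g\|_2^2$, so that
\[
 \E e^{c\|g\|_2}\le e^{c^2/(2r)}(1-r)^{-\kappa d/2}.
\]
Put $N=\kappa pd$ and take $c=\theta\sqrt N$ with $\theta>0$. Markov's inequality and \eqref{eqn:comparison} give
\[
 \frac1N\log\P\bigl(\injnorm{T}>u\sqrt{pd}\bigr)\le-\theta u\sqrt t+\frac{\theta^2}2\Bigl(\frac pr-(p-1)t\Bigr)-\frac{\log(1-r)}2-\binom p2\frac{\log(1-t)}N.
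\]
Let $d\to\infty$ and then $t\uparrow1$. With $A\defeq\frac pr-p+1>0$ and $\theta=u/A$, the limit superior in the theorem is at most
\begin{equation}\label{eqn:chernoff}
 -\frac{u^2}{2A}-\frac{\log(1-r)}2.
\end{equation}
Since $u>u_p$, we can write $u\sqrt{p/(p-1)}=\sqrt w+1/\sqrt w$ with $w>1$. Choose $r=1-\frac1{(p-1)w}\in(0,1)$. Then
\[
 u^2=\frac{(p-1)(w+1)^2}{pw},\qquad\frac1A=1-\frac p{(p-1)(w+1)},\qquad\frac{u^2}A=u^2-1-\frac1w.
\]
So \eqref{eqn:chernoff} equals $-\frac{u^2}2+\frac12+\frac1{2w}+\frac12\log((p-1)w)$, which is $\Sigma_p(u)$ by \eqref{eqn:omega}.
\end{proof}

\subsection{Interpolation formula}
For $v,v'\in K^d$, write $v^*v'=\sum_i\overline{v_i}v'_i$. We identify $K^d$ with $\R^{\kappa d}$, whose Euclidean product is $v\cdot v'=\Re(v^*v')$. The \emph{overlaps} of $x,y\in(\Sph_K^{d-1})^p$ are the numbers $q_j\defeq(x^{(j)})^*y^{(j)}$, which lie in the closed unit disc. The centered Gaussian process $\sqrt\kappa\Re T(x)$ has covariance $\Re(q_1\cdots q_p)$.

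Let $g_0\in\R$ and $g_1,\ldots,g_p\in\R^{\kappa d}$ be standard Gaussian, independent of each other and of $T$. For $t\in[0,1]$, set
\[
 H_t(x)\defeq\sqrt t\,\Bigl(\sqrt\kappa\Re T(x)+\sqrt{p-1}\,g_0\Bigr)+\sqrt{1-t}\,\sum_{j=1}^pg_j\cdot x^{(j)}.
\]
Given $\lambda>0$ and $m\in(0,1)$, define
\[
 Z_t\defeq\int e^{\lambda H_t(x)}\diff x,\qquad\phi(t)\defeq\E Z_t^m,
\]
where $\diff x$ is the uniform probability measure on $(\Sph_K^{d-1})^p$. We write $\gibbs{\,\cdot\,}_t$ for the average over independent samples $x,y$ from the Gibbs measure $Z_t^{-1}e^{\lambda H_t(x)}\diff x$.

The functions integrated below are smooth in finitely many Gaussian variables, and they and their derivatives grow at most exponentially in those variables. This justifies differentiating under the expectation and integrating by parts. In particular, $\phi$ is continuous on $[0,1]$ and differentiable on $(0,1)$.

\begin{lemma}\label{lem:derivative}
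For $t\in(0,1)$,
\[
 \phi'(t)\le\frac{p-1}4\,m(1-m)\lambda^2\sum_{j=1}^p\E\bigl[Z_t^m\gibbs{(\Im q_j)^2}_t\bigr].
\]
\end{lemma}

\begin{proof}
We have $\E[\partial_tH_t(x)\,H_t(y)]=\frac12\Delta(x,y)$, where
\[
 \Delta(x,y)\defeq\Re\Bigl(q_1\cdots q_p+p-1-\sum_{j=1}^pq_j\Bigr).
\]
Gaussian integration by parts therefore gives
\begin{equation}\label{eqn:derivative}
\begin{split}
 \phi'(t)&=m\lambda\int\E\bigl[\partial_tH_t(x)\,e^{\lambda H_t(x)}Z_t^{m-1}\bigr]\diff x\\
 &=\frac{m\lambda^2}2\,\E\bigl[Z_t^m\gibbs{\Delta(x,x)-(1-m)\Delta(x,y)}_t\bigr].
\end{split}
\end{equation}
Note that $\Delta(x,x)=0$. For $z,z'$ in the closed unit disc, we have $\Re[(1-z)(1-z')]\ge-\Im z\,\Im z'$ and $\lvert\Im(zz')\rvert\le\lvert\Im z\rvert+\lvert\Im z'\rvert$. Writing $\Delta$ as a telescoping sum, we obtain
\[
 \Delta(x,y)=\sum_{j=2}^p\Re\bigl[(1-q_1\cdots q_{j-1})(1-q_j)\bigr]
 \ge-\sum_{i<j}\lvert\Im q_i\rvert\,\lvert\Im q_j\rvert
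 \ge-\frac{p-1}2\sum_{j=1}^p(\Im q_j)^2.
\]
Inserting this into \eqref{eqn:derivative} proves the lemma.
\end{proof}

\begin{remark}\label{rem:slepian-fails}
For $K=\R$ we have just seen that $\Delta\ge0$, which is the covariance inequality used in \cite{Sto25}. For $K=\C$ it fails: if $y^{(j)}=e^{\ii\vartheta}x^{(j)}$ for all $j$, then $\Delta(x,y)=-\binom p2\vartheta^2+\OO(\vartheta^4)$ as $\vartheta\to0$.
\end{remark}

\subsection{Complex case: overlaps are almost real}
The following lemma is the key step. It concerns a single sphere, and it allows an arbitrary reference measure, which will absorb the tensor and all the other factors.

\begin{lemma}\label{lem:imaginary}
Let $\nu$ be a nonzero finite positive measure on $\Sph_\C^{d-1}$, let $g$ be a standard Gaussian vector in $\R^{2d}$, and let $s>0$ and $m\in(0,1)$. Put $Z=\int e^{s\,g\cdot x}\nu(\diff x)$, and write $\gibbs{\,\cdot\,}$ for the average over independent samples $x,y,z$ from $Z^{-1}e^{s\,g\cdot x}\nu(\diff x)$. Then $b_{xy}\defeq\Im(x^*y)$ satisfies
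\[
 m(1-m)s^2\,\E\bigl[Z^m\gibbs{b_{xy}^2}\bigr]\le2\,\E Z^m.
\]
\end{lemma}

\begin{proof}
Fix $x$, and let $D$ denote differentiation with respect to $g$ along the unit vector $\ii x$. Since $(\ii x)\cdot y=b_{xy}$, we have $De^{s\,g\cdot y}=s\,b_{xy}e^{s\,g\cdot y}$, and in particular $De^{s\,g\cdot x}=0$. So the positive function $F\defeq e^{s\,g\cdot x}Z^{m-1}$ satisfies
\[
 D^2F=-(1-m)F\Bigl(\frac{D^2Z}Z-(2-m)\frac{(DZ)^2}{Z^2}\Bigr)
 =-(1-m)s^2F\,\gibbs{b_{xy}^2-(2-m)b_{xy}b_{xz}}_{y,z},
\]
where the last bracket averages over $y$ and $z$ only. Two Gaussian integrations by parts give
\[
 \E F+\E D^2F=\E\bigl[(g\cdot\ii x)^2F\bigr]\ge0.
\]
We integrate this against $\nu(\diff x)$. As $F\,\nu(\diff x)$ is $Z^m$ times the Gibbs measure, the result is
\begin{equation}\label{eqn:two-ibp}
 (1-m)s^2\,\E\bigl[Z^m\gibbs{b_{xy}^2-(2-m)b_{xy}b_{xz}}\bigr]\le\E Z^m.
\end{equation}
Finally, $b_{yx}=-b_{xy}$ and the three samples are exchangeable, so
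\[
 0\le\gibbs{(b_{xy}+b_{yz}+b_{zx})^2}=3\gibbs{b_{xy}^2}-6\gibbs{b_{xy}b_{xz}}.
\]
Hence $\gibbs{b_{xy}^2-(2-m)b_{xy}b_{xz}}\ge\frac m2\gibbs{b_{xy}^2}$, and the claim follows from \eqref{eqn:two-ibp}.
\end{proof}

\begin{remark}
If a complex coordinate is viewed as a spin in $\R^2$, then $b_{xy}$ measures the antisymmetric part of the $2\times2$ overlap matrix. Panchenko \cite{Pan18} showed that overlap matrices of suitably perturbed vector spin glasses are asymptotically symmetric, using Ghirlanda--Guerra identities and ultrametricity. Lemma \ref{lem:imaginary} is a nonasymptotic statement of the same kind. It is elementary because of the weight $Z^m$, which makes the coefficient $2-m$ in \eqref{eqn:two-ibp} strictly less than $2$.
\end{remark}

\subsection{Proof of the comparison inequality}

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
We claim that, for all $\lambda>0$ and $m\in(0,1)$,
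\begin{equation}\label{eqn:gronwall}
 \phi'(t)\le\binom p2\frac{\phi(t)}{1-t},\qquad0<t<1.
\end{equation}
For $K=\R$, Lemma \ref{lem:derivative} even gives $\phi'\le0$. For $K=\C$, fix $j\in\{1,\ldots,p\}$, put $s=\lambda\sqrt{1-t}$, and condition on all the Gaussian variables except $g_j$. Let $\nu$ be the image of $\exp(\lambda H_t(x)-s\,g_j\cdot x^{(j)})\diff x$ under $x\mapsto x^{(j)}$; it does not depend on $g_j$. With this $\nu$ and $g=g_j$, the partition function in Lemma \ref{lem:imaginary} is $Z_t$, and the Gibbs measure there is the $j$th marginal of ours. Applying that lemma and removing the conditioning, we get
\[
 m(1-m)\lambda^2\,\E\bigl[Z_t^m\gibbs{(\Im q_j)^2}_t\bigr]\le\frac{2\phi(t)}{1-t}.
\]
Summing over $j$ in Lemma \ref{lem:derivative} proves \eqref{eqn:gronwall}.

Now take $\lambda>c$ and $m=c/\lambda$. Integrating \eqref{eqn:gronwall} and using $H_0(x)\le\sum_{j=1}^p\|g_j\|_2$, we find
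\[
 \E Z_t^{c/\lambda}\le(1-t)^{-\binom p2}\,\E Z_0^{c/\lambda}\le(1-t)^{-\binom p2}\bigl(\E e^{c\|g\|_2}\bigr)^p.
\]
Since $H_t$ is continuous, $Z_t^{c/\lambda}\to\exp(c\max_xH_t(x))$ as $\lambda\to\infty$. By Fatou's lemma, the same upper bound holds for $\E\exp(c\max_xH_t(x))$. This exponential is convex in $(g_1,\ldots,g_p)$, so by Jensen's inequality its expectation can only decrease when these vectors are replaced by zero:
\[
 \E\exp\bigl(c\max_xH_t(x)\bigr)\ge\E\exp\bigl(c\sqrt{\kappa t}\,\injnorm{T}+c\sqrt{(p-1)t}\,g_0\bigr)
 =e^{(p-1)tc^2/2}\,\E\exp\bigl(c\sqrt{\kappa t}\,\injnorm{T}\bigr).
\]
This proves \eqref{eqn:comparison}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Real and complex cases: \texorpdfstring{$p\to\infty$}{p to infinity}, \texorpdfstring{$d$}{d} fixed}\label{sec:p-large}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

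By Lemmas \ref{lem:constants} and \ref{lem:normalization}, all that is left of Theorem \ref{thm:main} is \eqref{eqn:main-p-tensor}. We prove it in a slightly stronger form, which allows $\epsilon=0$.

\begin{theorem}\label{thm:p-large}\textbf{(Real or complex, $p\to\infty$, $d$ fixed.)}
For every $d\ge2$ and $\epsilon\ge0$,
\[
 \limsup_{p\to\infty}\frac1p\log\P\left(\injnorm{T}>\sqrt{p(d-1)}\Bigl(\gamma_d^K(p)+\frac\epsilon{\sqrt{\log p}}\Bigr)\right)\le-\kappa(d-1)\epsilon-\log2.
\]
\end{theorem}

We use the inequality of \cite[Theorem 2.1]{DM26}. The proof below is the one given there for real tensors; it works for both fields and all positive exponents.

\begin{lemma}\label{lem:moment}
For real $k>0$, let $M_k\defeq\E\lvert\xi_1\rvert^{2k}$, where $\xi$ is uniform on $\Sph_K^{d-1}$. Then, deterministically,
\[
 M_k^p\,\injnorm{T}^{2k}\le\int\lvert T(x)\rvert^{2k}\diff x.
\]
\end{lemma}

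\begin{proof}
If $\ell$ is a linear form on $K^d$ and $v$ is a unit vector, rotation invariance gives $\E\lvert\ell(\xi)\rvert^{2k}=M_k\|\ell\|_2^{2k}\ge M_k\lvert\ell(v)\rvert^{2k}$. Let $y$ maximize $\lvert T(y)\rvert$. For $j=1,\ldots,p$ in turn, apply this to the integral over $x^{(j)}$, with $v=y^{(j)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p-large}]
Write $h=\kappa/2$, so that $a=h(d-1)$. The variable $\lvert\xi_1\rvert^2$ has the $\mathrm{Beta}(h,a)$ law, and for each fixed $x$ the variable $h\lvert T(x)\rvert^2$ has the $\mathrm{Gamma}(h,1)$ law. By Stirling's formula, as $k\to\infty$,
\begin{align*}
 \frac1{M_k}&=\frac{\Gamma(h)\Gamma(k+a+h)}{\Gamma(a+h)\Gamma(k+h)}=(1+\oo(1))\frac{\Gamma(h)}{\Gamma(a+h)}\,k^a,\\
 \E\bigl(h\lvert T(x)\rvert^2\bigr)^k&=\frac{\Gamma(k+h)}{\Gamma(h)}=k^ke^{-k+\OO(\log k)}.
\end{align*}
Set $\gamma=\gamma_d^K(p)$, $u=\gamma+\epsilon/\sqrt{\log p}$ and $k=apu^2$. By \eqref{eqn:gamma-expansion}, $k\to\infty$ and $\log k=\oo(p)$. The event in the theorem is $\mathcal E=\{h\injnorm{T}^2>k\}$. Markov's inequality and Lemma \ref{lem:moment} give $\P(\mathcal E)\le M_k^{-p}e^{-k+\OO(\log k)}$, that is,
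\[
 \frac1p\log\P(\mathcal E)\le a\log(apu^2)-au^2+\log\frac{\Gamma(h)}{\Gamma(a+h)}+\oo(1).
\]
Next, $\Gamma(h)/\Gamma(a+h)\le\sqrt\pi/\Gamma(a+\frac12)$. For $K=\R$ this is an equality. For $K=\C$ it holds because $h=1$, $a\ge1$, and $\Gamma$ is increasing on $[\frac32,\infty)$. So, by \eqref{eqn:beta},
\[
 \frac1p\log\P(\mathcal E)\le2a\Bigl[\frac{\log p}2+\beta_K(d)+\log u-\frac{u^2}2\Bigr]-\log2+\oo(1).
\]
Since $\gamma\sim\sqrt{\log p}$, we have $\log u=\Omega(\gamma)+\oo(1)$ and $u^2/2=\gamma^2/2+\epsilon+\oo(1)$. By \eqref{eqn:gamma}, the bracket tends to $-\epsilon$. As $2a=\kappa(d-1)$, this proves Theorem \ref{thm:p-large} and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
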